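# Wigner spacing statistics and dissipation in 2D classical maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakhr proposed, on numerical evidence, that typical trajectories of 2D ergodic maps have a Wignerian nearest-neighbor spacing distribution (NNSD), with or without dissipation. In this paper, the validity of that hypothesis is determined exactly for smooth maps with positive entropy: it holds if and only if the invariant measure is normalized area on some set. The main step is a bound that applies to every ergodic measure of positive entropy, with no mixing assumption. Any limiting distribution function $F$ of the spacings with finite moments satisfies $F(S)\ge S^{D+o(1)}$ as $S\to0$, where $D$ is the dimension of the measure. For dissipative Anosov maps, the spacings are shown to be asymptotically log-normal, and the NNSD collapses to a point mass at zero. For dissipation of strength $\varepsilon$ and trajectories of length $N$, the collapse is described by an explicit crossover law in the parameter $\varepsilon^2\ln N$.

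## I. Introduction

The Wigner distribution
$$P_W(S)=\frac{\pi}{2}S\exp\Big(-\frac{\pi}{4}S^2\Big)\tag{1}$$
is familiar from random matrix theory. It is also the exact NNSD, scaled to unit mean, of the homogeneous Poisson process $\mathbf P_2$ in the plane [2]. Sakhr [1] proposed $\mathbf P_2$ as a model for the trajectories of 2D ergodic maps that fill their phase space evenly. He found Wignerian histograms for several maps, including a dissipative cat map, and inferred that dissipation does not affect the result. He closed with the conjecture that typical trajectories of all 2D Anosov maps are Wignerian.

Rigorous work has mostly gone in one direction: from strong mixing to agreement with independent points. Visits to a shrinking ball are Poissonian for many hyperbolic systems [3,4]. Spacings are Poissonian for the maps $x\mapsto bx$ mod 1 [5], and Baker and Todd [6] recently obtained the pair correlations of typical orbits of well-mixing interval maps. For *independent* points on fractals, Sakhr and Nieminen [7] related the NNSD to the dimension, and Cutler and Dawson [8] found log-normal nearest-neighbor distances. Leplaideur and Saussol [9] proved a central limit theorem for the Gibbs measure of small balls. None of these results says which invariant measures can produce Eq. (1) when the points are correlated in an unknown way.

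The purpose of this paper is to answer that question for every measure of positive entropy, and to find what replaces Eq. (1) for dissipative Anosov maps. In particular, the conjecture of Ref. [1] turns out to be false for every dissipative Anosov map.

The main argument adapts an idea of Downarowicz and Lacroix [10], who showed that positive entropy prevents returns to long symbolic words from repelling one another. Here that idea has to work for metric neighborhoods along a single trajectory. The required independence is obtained by averaging entropy over scales, in the spirit of Refs. [11,12].

## II. Chaotic Trajectories of 2D Classical Maps: When the $\mathbf P_2$ Model Holds

Let $f$ be a $C^2$ diffeomorphism of a closed orientable Riemannian surface $M$. Let $\mu$ be an ergodic invariant probability measure with entropy $h>0$. Its Lyapunov exponents are $\lambda_u>0>-\lambda_s$, and its pointwise dimension is [13]
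$$D=h/\lambda_u+h/\lambda_s .$$

For a trajectory $x_i=f^ix$, $0\le i<N$, let $d_i$ be the distance from $x_i$ to the nearest other point, and let $\bar d$ be the mean of the $d_i$. Put
$$F_N(r)=\frac1N\#\{i<N:\ d_i\le r\}.$$
A probability distribution function $F$ is a *spacing law* of the trajectory if, for some numbers $a_N>0$, one has $F_N(a_NS)\to F(S)$ at all continuity points. The $a_N$ may depend on the trajectory; Ref. [1] uses $a_N=\bar d$. The trajectory is *Wignerian* if $1-e^{-\pi S^2/4}$ is a spacing law. Below, $W$ denotes a random variable with density (1).

**Theorem 1.** *If $\mu$ is normalized area on some set, then $\mu$-almost every trajectory is Wignerian, with $a_N=\bar d$. Otherwise, $\mu$-almost no trajectory is Wignerian, whatever the choice of $a_N$.*

The first assertion is the expected one. The substance lies in the second, which assumes nothing further about $\mu$. It rests on the following bound.

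**Theorem 2.** *Suppose that $F$ has finite moments of all orders and is a spacing law for a set of initial points of positive outer $\mu$-measure. Then*
$$\limsup_{S\to0}\frac{\ln F(S)}{\ln S}\le D .\tag{2}$$

For example, a Brody law $1-\exp(-cS^{q+1})$ can occur only if $q\le D-1$. The Wigner law is the case $q=1$, in which Theorem 1 shows that the bound is attained.

Now let $f$ be a $C^2$ Anosov map of the torus, and let $\mu$ be its Sinai-Ruelle-Bowen (SRB) measure, so that $D=1+\lambda_u/\lambda_s$. Call $f$ *dissipative* if $|\det Df^n(p)|\ne1$ at some point $p$ of period $n$. Put
$$\varphi_u=\ln\|Df|E^u\|,\qquad \varphi_s=-\ln\|Df|E^s\|,\qquad \psi=\varphi_s-(\varphi_u+\varphi_s)/D .$$
The function $\psi$ has mean zero. Let $\sigma^2=\lim n^{-1}\int(\sum_{j<n}\psi\circ f^j)^2d\mu$.

**Theorem 3.** *If $f$ is a dissipative Anosov map, then $\sigma^2>0$. For Lebesgue-almost every $x$, the empirical distribution of*
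$$\frac{\ln d_i+D^{-1}\ln N}{\sqrt{\ln N}}$$
*converges to the centered normal law with variance $\sigma^2/(\lambda_u+\lambda_s)$. The empirical distribution of $d_i/\bar d$ converges to the point mass at $0$, and there is no other spacing law.*

Finally, let $A\in SL_2(\mathbb Z)$ be hyperbolic with spectral radius $e^\lambda$, and let $X$ be a smooth periodic vector function. Put
$$f_\varepsilon(x)=Ax+\varepsilon X(x)\bmod 1,\qquad g=\operatorname{tr}(A^{-1}DX),\qquad \sigma_g^2=\sum_{j\in\mathbb Z}\int g\cdot (g\circ A^j)\,dx .$$

**Theorem 4.** *Let $N\to\infty$ and $\varepsilon\to0$ with $\varepsilon^2\ln N\to\kappa<\infty$, and choose $x$ uniformly at random. For the map $f_\varepsilon$, the empirical distribution of $d_i/\bar d$ converges in probability to the law of*
$$W\exp\big(vZ-v^2/2\big),\qquad v^2=\frac{\sigma_g^2\,\kappa}{8\lambda},\tag{3}$$
*where $Z$ is standard normal and independent of $W$.*

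## III. General Maps with Positive Entropy

### A. Preliminaries

The letters $c,C$ denote positive constants, and $B(y,r)$ is a closed ball. Three known facts are used.

**(F1)** [14,15] There is a measurable partition $\eta^u$ that is refined by $f^{-1}\eta^u$ and has the following properties for almost every $y$.

- The atom $\eta^u(y)$ is a relatively compact piece of the unstable manifold of $y$, and contains a neighborhood of $y$ in that manifold.
- The diameter of $f^{-j}\eta^u(y)$ is at most $e^{-cj}$ for large $j$.
- On a sufficiently short unstable arc about $y$, the derivative of every $f^{-n}$, $n\ge0$, is within a factor 2 of its value at $y$.

There is an analogous partition $\eta^s$ for $f^{-1}$.

**(F2)** [13,15] The conditional measures $\mu^u_y$ and $\mu_y^s$ on these partitions have pointwise dimensions $\delta_u=h/\lambda_u$ and $\delta_s=h/\lambda_s$, both in $(0,1]$. Thus $D=\delta_u+\delta_s$. Moreover, $D=2$ if and only if $\mu$ is absolutely continuous.

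**(F3)** [16] Positive entropy forces a positive recurrence rate. That is, there is $c>0$ such that, for almost every $y$ and all small $r$, one has $d(f^jy,y)>r$ whenever $0<|j|\le r^{-c}$.

**Lemma 1.** *(a) Adding or removing one point of a finite configuration changes the number of points with spacing at most $r$ by at most $C$. Also, $\sum_i d_i^2\le C$.*

*(b) For almost every $x$, $F_N(N^{-C})\to0$, and $F_N(N^{-1/D+\alpha})\to1$ for every $\alpha>0$. Hence, for any spacing law other than the point mass at $0$,*
$$N^{-C}\le a_N\le N^{-1/D+o(1)}\quad\text{for large }N.$$

*Proof.* A ball of radius $r$ contains boundedly many points that are pairwise more than $r$ apart. The open balls of radius $d_i/2$ about the points are disjoint. These two observations give (a).

The first limit in (b) follows from (F3) and the ergodic theorem. For the second, take a set of measure close to 1 on which $\mu(B(y,r))\ge r^{D+\alpha'}$ for all $r\le r_0$. It contains at most $r^{-D-\alpha'}$ points that are pairwise more than $2r$ apart. This number is $o(N)$ when $2r=N^{-1/D+\alpha}$ and $\alpha'$ is small. The ergodic theorem finishes the proof. ∎

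*Remark.* Suppose that $y$ lies on the stable manifold of a $\mu$-typical $x$. After $\ln^2N$ steps, the two trajectories are closer than any power of $1/N$. By Lemma 1 they have the same spacing laws. For an SRB measure, the conclusions of Theorems 1 and 2 therefore extend to Lebesgue-almost every initial point on its stable manifolds, by absolute continuity of the stable lamination.

### B. Tubes and cells

Phase space will be divided into thin tubes along the unstable direction, and each tube into cells. At most scales, the cell in which a point lands is almost independent of its distant past once the tube is known.

Entropies of partitions are measured in bits, and $I(\mathcal C;\mathcal P|\mathcal T)=H(\mathcal C|\mathcal T)-H(\mathcal C|\mathcal T\vee\mathcal P)$. Averages over scales are written $\langle b_k\rangle=\limsup_n n^{-1}\sum_{k\le n}b_k$. For a cell $Q$ in a tube $T$, put $w(Q)=\mu(Q)/\mu(T)$. By Pinsker's inequality, the conditional law of the cell given $\mathcal T\vee\mathcal P$ differs from $w$ by at most $\sqrt{I(\mathcal C;\mathcal P|\mathcal T)}$ in mean total variation.

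**Lemma 2.** *Let $\alpha,\beta>0$. For every sufficiently large integer $m$ and every $\gamma>0$, there are finite partitions $\mathcal T_k$ into tubes, and refinements $\mathcal C_k$ into cells, with the following properties.*

*(i) For large $k$, tubes have diameter at most $4\cdot2^{-k}$, and cells have diameter at most $4\cdot2^{-k-m}$.*

*(ii) Call $y$ regular at scale $k$ if*
$$|\log_2w(\mathcal C_k(y))+\delta_um|\le\alpha m\quad\text{and}\quad B(y,2^{-k-m-\alpha m})\subset\mathcal C_k(y).$$
*Then $\langle\mu\{y\text{ is not regular at scale }k\}\rangle\le\beta$.*

*(iii) With $\mathcal P_k=\bigvee_{j\ge k^2}f^j\mathcal C_k$, one has $\langle I(\mathcal C_k;\mathcal P_k|\mathcal T_k)\rangle\le\gamma$.*

*Proof. Step 1: Construction.* Let $\theta\le2^{-m}$ be small. Cut $M$ into finitely many patches using small balls. For almost every choice of their radii, the $\rho$-neighborhood of the patch boundaries has measure $O(\rho)$.

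By Lusin's theorem, $E^u$ and $E^s$ are continuous on a compact set $G$ with $\mu(G)>1-\theta$. If the patches are small enough, each has a neighborhood with smooth coordinates $(u,s)$, whose coordinate vectors have length between $1/2$ and $2$, such that on $G$:

- $|ds/du|<\theta2^{-m}$ along $E^u$, and $|du/ds|<\theta$ along $E^s$;
- the angle between the coordinate directions is at least half the angle between $E^u$ and $E^s$.

Let $\mathcal Q_k$ divide each patch into dyadic coordinate squares of side $2^{-k}$. Let $\mathcal T_k$ divide it into dyadic rectangles of size $2^{-k}$ in $u$ and $2^{-k-m}$ in $s$. Put $\mathcal C_k=\mathcal Q_{k+m}$. Then (i) holds. Each square contains at most $2^m$ tubes, and each tube at most $2^m$ cells.

Translate the coordinates by a Lebesgue-typical vector. By Fubini's theorem, $2^ku(y)$ and $2^ks(y)$ are then equidistributed mod 1 for $\mu$-almost every $y$. Moreover, with $c$ as in (F1),
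$$\sum_{j\ge k^2}\mu\{y:\ d(y,\partial\mathcal C_k)\le e^{-cj}\}\to0\qquad(k\to\infty).\tag{4}$$
Indeed, the grid lines contribute $O(2^{k+m}e^{-cj})$ on average over translations, and this is summable over all $k$ and $j\ge k^2$.

*Step 2: The cell is nearly independent of the unstable leaf.* Put
$$I_k=I(\mathcal C_k;\eta^u|\mathcal T_k),\qquad e^u_k=H(\mathcal T_k|\mathcal Q_k\vee\eta^u),\qquad e^s_k=H(\mathcal C_k|\mathcal T_k\vee\eta^s).$$
Let $y\in G$ be typical and $k$ large. On $\eta^u(y)\cap\mathcal Q_k(y)$, the coordinate $s$ stays within $\theta2^{-k-m}$ of $s(y)$. This set therefore lies in one tube, unless $2^{k+m}s(y)$ is within $\theta$ of an integer. Likewise, $\eta^s(y)\cap\mathcal T_k(y)$ lies in one cell, unless $2^{k+m}u(y)$ is within $\theta$ of an integer. Hence $\langle e_k^u+e_k^s\rangle\le6\theta m$.

The chain rule gives
$$\begin{aligned}
H(\mathcal C_k|\mathcal Q_k)&=H(\mathcal T_k|\mathcal Q_k)+H(\mathcal C_k|\mathcal T_k),\\
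H(\mathcal T_k|\mathcal Q_k)&\ge H(\mathcal T_k|\mathcal Q_k\vee\eta^s)=H(\mathcal C_k|\mathcal Q_k\vee\eta^s)-e^s_k,\\
H(\mathcal C_k|\mathcal T_k)&=I_k+H(\mathcal C_k|\mathcal Q_k\vee\eta^u)-e^u_k .
\end{aligned}$$
With $\Phi_k=H(\mathcal Q_k)-H(\mathcal Q_k|\eta^u)-H(\mathcal Q_k|\eta^s)$, it follows that
$$I_k\le\Phi_{k+m}-\Phi_k+e^u_k+e^s_k .$$

There are $O(4^k)$ squares, and $2^{k(D+o(1))}$ of them carry all but $o(1)$ of the mass. So $\limsup H(\mathcal Q_k)/k\le D$. By (F2) and Fatou's lemma, the two conditional entropies in $\Phi_k$, divided by $k$, have lower limits at least $\delta_u$ and $\delta_s$. Since $D=\delta_u+\delta_s$, this gives $\limsup\Phi_k/k\le0$. Summing over $k$ and telescoping,
$$\langle I_k\rangle\le6\theta m .\tag{5}$$

*Step 3: The distant past.* Let $\Omega_k$ be the union of those atoms of $\eta^u$ that do not lie in a single atom of $\mathcal P_k$. By (F1), Eq. (4), and invariance, $\mu(\Omega_k)\to0$. Outside $\Omega_k$, the partition $\mathcal P_k$ adds no information to $\eta^u$. Thus
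$$I(\mathcal C_k;\mathcal P_k|\mathcal T_k)\le I_k+m\,\mu(\Omega_k),$$
and (iii) follows from Eq. (5) when $\theta$ is small.

*Step 4: Scaling along leaves.* Let $B^u$ denote a ball in an unstable manifold, and put $g_y(t)=-\log_2\mu^u_y(B^u(y,2^{-t}))$. Fix $\alpha'>0$. The claim is that, for almost every $y$,
$$|g_y(k+m)-g_y(k)-\delta_um|\le\alpha'm\tag{6}$$
outside a set of $k$ of upper density $o(1)$ as $m\to\infty$, with a bound independent of $y$.

Let $\Lambda_n=\log_2\|Df^n|E^u(y)\|$, and let $\Lambda$ be a uniform bound for $|\Lambda_1|$. Given $\beta'>0$, choose $b$ so large that, outside a set of $z$ of measure $\beta'$, the arc $B^u(z,2^{1-b})$ lies in $\eta^u(z)$ and has the distortion property in (F1). Since $g_z(t)/t\to\delta_u$, for large $m$ there is a set $Y$ of such $z$, with $\mu(Y)>1-2\beta'$, on which
$$|g_z(t+m)-g_z(t')-\delta_um|\le\alpha'm\qquad\text{for all }t,t'\in[b-1,b+\Lambda+1].$$

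For large $k$, let $n$ be the first time at which $t=k-\Lambda_n\le b+\Lambda$. Then $t\ge b$. Suppose that $z=f^ny\in Y$. The map $f^n$ sends $B^u(y,2^{-k})$ and $B^u(y,2^{-k-m})$ to arcs about $z$ with radii within a factor 2 of $2^{-t}$ and $2^{-t-m}$. It preserves the ratio of their conditional measures, so Eq. (6) holds.

Each $n$ serves at most $\Lambda+1$ values of $k$, and $n\le(1+o(1))k\ln2/\lambda_u$. By the ergodic theorem, the exceptional $k$ have upper density $O(\beta')$. This proves the claim.

*Step 5: Regularity.* Put $\ell=\lceil\alpha m/8\rceil$. As $m\to\infty$, the following conditions hold outside sets of averaged measure $o(1)$, uniformly in $\theta\le2^{-m}$:

- $y\in G$, and the angle between $E^u(y)$ and $E^s(y)$ is at least $2^{-\ell/4}$;
- $2^ku(y)$, $2^{k+m}u(y)$, and $2^{k+m}s(y)$ are at least $2^{-\ell/4}$ from the integers.

For such $y$ and large $k$, one has $B(y,2^{-k-m-\ell})\subset\mathcal C_k(y)$, and
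$$B^u(y,2^{-k-\ell})\subset\eta^u(y)\cap\mathcal T_k(y)\subset B^u(y,2^{-k+\ell}).$$
The same inclusions hold for $\mathcal C_k$, with $k+m$ in place of $k$.

Let $w^u=\mu^u_y(\mathcal C_k(y))/\mu^u_y(\mathcal T_k(y))$. Apply Step 4 with increments $m\pm2\ell$ and small $\alpha'$. It gives $|\log_2w^u+\delta_um|\le\alpha m/2$ outside further sets of averaged measure $o(1)$. By Pinsker's inequality, $w(\mathcal C_k(y))/w^u\in[1/2,2]$ outside a set of measure $4\sqrt{I_k}$. Together with Eq. (5), this proves (ii). ∎

### C. Close pairs cannot be postponed

The next result is a version of the birthday problem. If nearly all points have a close neighbor by time $Kn$, then roughly a fraction $1/K$ of the first $n$ points must already have one by time $n$.

**Proposition 3.** *Let $\alpha,\beta\in(0,1)$, and let $K$ be a sufficiently large integer. Outside a set of $x$ of measure at most $\beta$, there is a set of integers $t$ of upper density at least $1-\beta$ such that, with $r=2^{-t}$ and for every $n\ge t^5$,*
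$$F_{Kn}(K^{-\alpha}r)\ge1-\frac1{100K}\quad\Longrightarrow\quad F_n(r)\ge K^{-1-\alpha}.\tag{7}$$

*Proof.* Apply Lemma 2 with $m=\lceil(2/\delta_u)\log_2K\rceil$, and with $\alpha\delta_u/10$ and $\beta^2/200$ in place of $\alpha$ and $\beta$. Put $t=k+m-2$, so that cells have diameter at most $r$. Call a cell *balanced* if $p_-\le w\le p_+$, where $p_\pm=K^{-2\pm\alpha/4}$. For large $K$, the cell of a regular point $y$ is balanced and contains $B(y,K^{-\alpha}r)$.

*Good scales.* Say that $y$ has a *short return* if $f^{-j}y\in\mathcal T_k(y)$ for some $0<j<k^2$. Let $\Delta_k$ be the sum of the indicator of this event and the total variation distance between $w$ and the conditional law of the cell given $\mathcal T_k\vee\mathcal P_k$. By (F3) and Lemma 2(iii), $\langle\int\Delta_k\,d\mu\rangle\le\sqrt\gamma$.

Call $k$ *good* for $x$ if, for every $N\ge1$, at most $N/100$ of the points $x_0,\dots,x_{N-1}$ are irregular, and
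$$\sum_{i<N}\Delta_k(x_i)\le K^{-4}N .$$
By the maximal ergodic inequality, $\langle\mu\{k\text{ is not good}\}\rangle\le\beta^2$ when $\gamma$ is small. By Fatou's lemma and Markov's inequality, the good $k$ have upper density at least $1-\beta$ outside a set of $x$ of measure $\beta$.

*A sampling estimate.* Consider a rule that assigns to each time $i$ a set $A_i$ of cells in the tube of $x_i$. The rule may use only $i$, that tube, and the times and cells of the visits to it during $[0,i)$. Two such rules are specified below for each $n$. For almost every $x$, all large good $k$, all $n\ge k^5$, and $N\in\{n,Kn\}$, both satisfy
$$\Big|\#\{i<N:\ \mathcal C_k(x_i)\in A_i\}-\sum_{i<N}w(A_i)\Big|\le3K^{-4}N .\tag{8}$$

To prove this, let $A_i'$ be obtained by ignoring visits later than $i-k^2$. Then $A_i'=A_i$ unless $x_i$ has a short return, and $A_i'$ is measurable with respect to $\mathcal G_i=f^{-i}(\mathcal T_k\vee\mathcal P_k)$. The partition $\mathcal G_{i+k^2}$ determines both $\mathcal G_i$ and the cell of $x_i$. Hence the variables
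$$\xi_i=\mathbf 1\{\mathcal C_k(x_i)\in A_i'\}-\mu\big(\mathcal C_k(x_i)\in A_i'\,\big|\,\mathcal G_i\big)$$
are martingale differences along each residue class mod $k^2$. Azuma's inequality gives
$$\mu\Big\{\Big|\sum_{i<N}\xi_i\Big|>K^{-4}N\Big\}\le2k^2\exp(-cK^{-8}N/k^2).$$
This is summable over $k$ and $n\ge k^5$, so the Borel-Cantelli lemma applies. The $i$th term of the difference in Eq. (8) differs from $\xi_i$ by at most $2\Delta_k(x_i)$. This proves Eq. (8).

*Counting.* Suppose that the hypothesis of (7) holds and the conclusion fails. Among the first $n$ points:

- at most $n/100$ are irregular;
- at most $n/100$ have no neighbor within $K^{-\alpha}r$ by time $Kn$;
- fewer than $K^{-1-\alpha}n$ share a cell with another of the first $n$ points.

Let $\mathcal V$ be the set of balanced cells visited during $[0,n)$. Then $|\mathcal V|\le n$, and at least $0.9n$ cells of $\mathcal V$ are visited again during $[n,Kn)$.

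Put $R=\lfloor1/(10p_+)\rfloor$. In the first rule, $A_i$ consists of the cells of $\mathcal V$ in the current tube if $i\ge n$ is one of the first $R$ visits to that tube from time $n$ on. Otherwise $A_i$ is empty. Then
$$\sum_{i<Kn}w(A_i)\le Rp_+|\mathcal V|\le n/10 .$$
By Eq. (8), at most $n/5$ cells of $\mathcal V$ are revisited during these early visits. So at least $n/2$ cells of $\mathcal V$ lie in tubes that are visited more than $R$ times before time $Kn$. There are at most $Kn/R$ such tubes.

In the second rule, $A_i$ consists of the balanced cells of the current tube that have already been visited. A tube containing $\nu$ cells of $\mathcal V$ contributes at least $p_-\binom\nu2$ to $\sum_{i<n}w(A_i)$. By the Cauchy-Schwarz inequality over the tubes just found,
$$\sum_{i<n}w(A_i)\ge p_-\frac n2\Big(\frac R{4K}-1\Big)\ge\frac{n}{200}K^{-1-\alpha/2}$$
for large $K$. By Eq. (8), more than $K^{-1-\alpha}n$ of the first $n$ points enter a cell that has already been visited. Each of them has a neighbor within $r$, which is a contradiction. ∎

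### D. Proof of Theorem 2

Assume that $F$ is not the point mass at 0, since otherwise Eq. (2) is trivial. Fix a small $\alpha>0$. Take $\beta<\alpha/2$, smaller also than the outer measure in the statement. For each large $K$, choose an $x$ that has spacing law $F$ and satisfies Lemma 1(b) and Proposition 3. Since $F$ has all moments, if $K$ is large enough then
$$F_N(K^\alpha a_N)\ge1-\frac1{100K}\quad\text{for all large }N.\tag{9}$$

Let $\mathcal N(j)$ be the least $N$ such that $a_{N'}\le2^{-j}$ for every $N'\ge N$. This function is nondecreasing. By Lemma 1(b), $2^{cj}\le\mathcal N(j)\le2^{(D+o(1))j}$ for large $j$. Put
$$b_1=\Big\lfloor\frac{\log_2K-1}{(1+\alpha)D}\Big\rfloor,\qquad b_2=\lceil2\alpha\log_2K\rceil .$$
The increments $\log_2\mathcal N(j+b_1)-\log_2\mathcal N(j)$ are nonnegative, with average at most $Db_1$. By Markov's inequality,
$$\mathcal N(j+b_1)\le\tfrac12K\,\mathcal N(j)$$
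on a set of $j$ of lower density at least $\alpha/(1+\alpha)>\beta$. For infinitely many of these $j$, therefore, Proposition 3 applies with $t=j+b_1-b_2$.

For such a large $j$, take $n=\mathcal N(j)-1\ge t^5$ and $r=2^{-t}$. Then $a_n>2^{-j}$. Also $Kn\ge\mathcal N(j+b_1)$, so that
$$a_{Kn}\le2^{-j-b_1}\le K^{-2\alpha}r .$$
By Eq. (9), the hypothesis of (7) holds. Since $r<2^{b_2-b_1}a_n$, it follows that $F_n(2^{b_2-b_1}a_n)\ge K^{-1-\alpha}$. Letting $j\to\infty$,
$$F(2^{b_2-b_1})\ge K^{-1-\alpha},\qquad 2^{b_2-b_1}=K^{2\alpha-1/((1+\alpha)D)+o(1)} .$$
This holds for every large $K$. Monotonicity of $F$ and the limit $\alpha\to0$ give Eq. (2). ∎

### E. Proof of Theorem 1

The Wigner law satisfies $F(S)\sim\pi S^2/4$. By Theorem 2 and (F2), it is excluded unless $\mu$ is absolutely continuous. The remaining case needs a comparison with independent points. The method is the standard one of inducing [17] and independent blocks, and the comparison is used again in Sec. IV. Put
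$$G_N(r)=1-\int e^{-N\mu(B(y,r))}\,d\mu(y).$$

**Lemma 4.** *Suppose that $h=\lambda_u$, as holds for absolutely continuous measures and SRB measures. For any sequence $N^{-2}\le r_N\le N^{-1/3}$ and almost every $x$,*
$$G_N(r_N-N^{-3})-o(1)\le F_N(r_N)\le G_N(r_N+N^{-3})+o(1).\tag{10}$$

*Proof.* By Sarig [18], $\mu$ is a Hölder image of an ergodic equilibrium measure on a countable Markov shift. The potential is the lift of $-\ln\|Df|E^u\|$, which is bounded and Hölder, and the logarithmic Jacobian of the one-sided measure has exponentially decaying variations.

Cut the symbol sequence at its visits to a fixed state. The return map is a full-branch Gibbs-Markov map, so the excursions form a stationary, exponentially $\psi$-mixing sequence [19]. Their mean length $\bar\ell$ is finite. The points in an excursion are determined to within $O(e^{-cL})$ by that excursion and the $L$ excursions on either side. It suffices to treat trajectories that start at the beginning of an excursion.

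Put $L=\lceil\ln^2N\rceil$. Form $J=\lfloor N/(\bar\ell(L^2+3L))\rfloor$ blocks of $L^2$ excursions, each preceded by a gap of $3L$ excursions. Fix $b$, and discard the points in gaps and in excursions longer than $b$. By the ergodic theorem, the remaining configuration differs from the trajectory by at most $(\epsilon_b+o(1))N$ points, where $\epsilon_b\to0$ as $b\to\infty$. Lemma 1(a) bounds the effect on $F_N$.

Extend each block by $L$ excursions on either side. By Berbee's coupling [20], the extended blocks can be replaced by independent copies outside an event of probability $O(Ne^{-cL})$. This moves the retained points by less than $N^{-3}/2$.

Take $r=r_N\pm N^{-3}$, and call a point *isolated* if it has no neighbor within $r$. Changing one block changes the number of isolated points by $O(bL^2)$. By McDiarmid's inequality, this number is within $o(N)$ of its mean outside events of summable probability.

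To compute the mean, delete every point that lies within $2r$ of another point in its own block. The expected number deleted is $o(N)$. Indeed, a block lasts at most $L^3$ steps with probability $1-o(1)$, and (F3) applies to returns within that time.

Let $N\mu'$ be the intensity measure of the points that remain. Then $\mu'\le\mu$, and its total mass is at least $1-\epsilon_b-o(1)$. A block now contains at most one point in any ball $B$ of radius $r$, and so meets $B$ with probability exactly $N\mu'(B)/J$. The expected number of isolated points, divided by $N$, is
$$\int\Big(1-\frac{N\mu'(B(y,r))}J\Big)^{J-1}d\mu'(y)=\int e^{-N\mu'(B(y,r))}d\mu'(y)+o(1).$$
The last integral is the corresponding quantity for a Poisson process of intensity $N\mu'$. Adding an independent Poisson process of intensity $N(\mu-\mu')$ changes it by $O(\epsilon_b)+o(1)$, by Lemma 1(a), and turns it into $1-G_N(r)$. Let $b\to\infty$. ∎

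Now suppose that $\mu$ has density $\rho$. Then $N\mu(B(y,S/\sqrt N))\to\pi S^2\rho(y)$ almost everywhere. By Lemma 4, the empirical distribution of $2\sqrt N d_i$ converges almost surely to the law of $W\rho(Y)^{-1/2}$, where $Y$ has law $\mu$ and is independent of $W$. Lemma 1(a) bounds the empirical second moments, so the means converge as well.

Every nondegenerate spacing law is a rescaling of this limit. The ratio of its second moment to its squared mean is
$$\frac4\pi\,\frac{\mathbb E\,\rho(Y)^{-1}}{\big(\mathbb E\,\rho(Y)^{-1/2}\big)^2}.$$
This equals the Wigner value $4/\pi$ only if $\rho(Y)$ is almost surely constant. In that case $d_i/\bar d$ has the limit $W$. ∎

## IV. Dissipative Anosov Maps

In this section $\mu$ is the SRB measure. The Markov coding, Gibbs property, and volume lemma of Ref. [21] are used throughout.

**Lemma 5.** *For an Anosov map, Eq. (10) holds for Lebesgue-almost every $x$. For Lebesgue-random $x$, it also holds in probability, uniformly over the maps $f_\varepsilon$ with $|\varepsilon|$ small.*

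*Proof.* Repeat the proof of Lemma 4 with the symbols of a finite Markov partition in place of excursions. Neither truncation nor the ergodic theorem is needed. The maps $f_\varepsilon$ share one subshift, on which their potentials are uniformly Hölder. The Gibbs and mixing constants are therefore uniform.

Fact (F3) is replaced by the uniform estimate
$$\mu\{y:\ d(f^jy,y)\le\rho\}\le C\rho^c\qquad(j\ge1).$$
To prove it, fix a small $\zeta$ and a Lipschitz constant $\Lambda\ge2$. Let $n$ be the largest integer with $\Lambda^n\rho\le\zeta$. If $d(f^jy,y)\le\rho$, then $f^iy$ is within $\zeta$ of $f^{\,i\bmod j}y$ for all $i<j+n$. All such $y$ in one Bowen ball $B_j(z,\zeta)$ therefore lie in a single Bowen ball of length $j+n$ and radius $4\zeta$. By the Gibbs property, its measure is at most $Ce^{-cn}\mu(B_j(z,\zeta/2))$. Sum over a maximal $(j,\zeta)$-separated set of centers $z$.

For any fixed error in Eq. (10), the failure probability is now $O(N^{-2})$. Since the first block is preceded by a gap, the retained points are determined to within $O(e^{-cL})$ by the forward symbol sequence. By the volume lemma, the law of that sequence under Lebesgue measure is at most a uniform constant times its law under $\mu$. The bound therefore transfers to Lebesgue measure. ∎

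### A. Fixed dissipation: proof of Theorem 3

Put
$$U_n=\sum_{j=1}^n\varphi_u(f^{-j}y),\qquad V_n=\sum_{j=1}^n\varphi_s(f^{-j}y).$$
The ball $B(y,e^{-V_n})$ is comparable to a dynamical rectangle with past length $n$ and unstable width $e^{-V_n}$. Unstable conditional measures are comparable to arc length, and the past symbols contribute a factor $e^{-U_n}$. Thus, uniformly in $y$,
$$\ln\mu\big(B(y,e^{-V_n})\big)=-U_n-V_n+O(1).\tag{11}$$

If $\sigma^2=0$, then $\psi$ is the coboundary of a bounded function, and $U_n+V_n=DV_n+O(1)$. By Eq. (11), every small ball in the torus has measure comparable to $r^D$. This forces $D=2$, so that $\mu$ is absolutely continuous. All periodic Jacobians then have modulus 1 [21], contrary to assumption. Hence $\sigma^2>0$.

Let $\tau$ be the first $n$ with $U_n+V_n\ge\ln N$. Then $\tau/\ln N\to1/(\lambda_u+\lambda_s)$ almost surely, and
$$V_\tau=D^{-1}\ln N+\sum_{j=1}^\tau\psi(f^{-j}y)+O(1).$$
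By the invariance principle [22], $(V_\tau-D^{-1}\ln N)/\sqrt{\ln N}$ is asymptotically normal with variance $\sigma^2/(\lambda_u+\lambda_s)$. This step is the mechanism of Ref. [9].

By Eq. (11), $N\mu(B(y,r))$ tends to $\infty$ or $0$ according as $\ln r+V_\tau$ tends to $+\infty$ or $-\infty$. Therefore $G_N(r_N\pm N^{-3})$ converges to the stated normal distribution function at $z$ when
$$\ln r_N=-D^{-1}\ln N+z\sqrt{\ln N}.$$
Lemma 5, applied for rational $z$, gives the normal limit.

Consequently, any interval of fixed length contains only a fraction $o(1)$ of the numbers $\ln d_i$. No subsequential limit of $d_i/a_N$ can then give mass to $(0,\infty)$. The empirical distributions of $d_i/\bar d$ have mean 1 and are therefore tight, so they converge to the point mass at 0. ∎

### B. Weak dissipation: proof of Theorem 4

Let $f=f_\varepsilon$ and $\phi=\ln\det Df$. The conjugacies to $A$ and the invariant directions are uniformly Hölder, and converge uniformly as $\varepsilon\to0$. By interpolation, in a fixed Hölder norm on the common subshift,
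$$\varphi_u\to\lambda,\qquad\varphi_s\to\lambda,\qquad\phi/\varepsilon\to g .$$

*Step 1: The measure of a small ball.* The densities of $\mu$ along unstable segments, and the Jacobians of stable holonomies, are given by the usual infinite products of ratios of expansion rates. Within a Markov rectangle, the densities are therefore constant up to a factor $1+o(1)$, and the Jacobians are $1+o(1)$.

It follows that a forward cylinder occupies the same proportion of its rectangle in $\mu$-measure as in area, up to a factor $1+o(1)$ that is uniform in its length. Both measures of the rectangle converge to its area at $\varepsilon=0$. So $\mu$ and area agree on forward cylinders up to a factor $1+o(1)$.

If a two-sided cylinder $\Gamma$ has past length $n$, then $f^{-n}\Gamma$ is a forward cylinder. By invariance and a change of variables,
$$\mu(\Gamma)=(1+o(1))\int_\Gamma\exp\Big(-\sum_{i=1}^n\phi(f^{-i}z)\Big)dz .$$

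Fix $S>0$, put $r=S/\sqrt N$, and let $n$ be the first integer with $V_n(y)\ge\ln(1/r)$. Approximate $B(y,r)$ from inside and outside by cylinders with past length $n+j$ and a very long future. By bounded distortion, those meeting the ball have diameter $O(e^{-cj}r)$, and their points satisfy $\sum_{i\le n}d(f^{-i}z,f^{-i}y)=O(1)$. Since $\phi$ has Lipschitz norm $O(\varepsilon)$, letting first $\varepsilon\to0$ and then $j\to\infty$ gives
$$N\mu(B(y,r))=(1+o(1))\,\pi S^2\exp\Big(-\sum_{i=1}^n\phi(f^{-i}y)\Big).\tag{12}$$

*Step 2: Fluctuations.* Let $y$ have law $\mu$, and put $n_0=\lfloor\ln N/(2\lambda_s)\rfloor$. The mean of $V_{n_0}$ is $\ln(1/r)+O(1)$. Its variance is $O(n_0\|\varphi_s-\lambda\|^2)=o(\ln N)$. So $n-n_0=o(\sqrt{\ln N})$ in probability. Since $\phi=O(\varepsilon)$ and $\varepsilon\sqrt{\ln N}$ is bounded, $n$ may be replaced by $n_0$ in Eq. (12).

Let $p(z)$ be the topological pressure of $-\varphi_u+z\phi$. The function $\phi$ is cohomologous to $\varphi_u-\varphi_s$, and both $-\varphi_u$ and $-\varphi_s$ have zero pressure. Hence $p(0)=p(1)=0$. The pressure is analytic in the Hölder potential, and its second derivative is the asymptotic variance [23]. Thus $p''(z)=\varepsilon^2(\sigma_g^2+o(1))$ for bounded real $z$, and
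$$p(z)=\tfrac12\varepsilon^2\sigma_g^2(z^2-z)+o(\varepsilon^2).$$
Perturbation of the leading eigenvalue of the transfer operator [23] now gives
$$\int\exp\Big(z\sum_{i=1}^{n_0}\phi\circ f^{-i}\Big)d\mu=(1+o(1))\,e^{n_0p(z)}\longrightarrow e^{2v^2(z^2-z)} .$$
The sum is therefore asymptotically normal with mean $-2v^2$ and variance $4v^2$.

*Step 3: Spacings.* By Eq. (12),
$$G_N(S/\sqrt N)\to1-\mathbb E\exp\big(-\pi S^2e^{2v^2-2vZ}\big).$$
By Lemma 5, the empirical distribution of $2\sqrt Nd_i$ converges in probability to the law of $We^{vZ-v^2}$. By Lemma 1(a), $2\sqrt N\bar d$ converges to its mean, $e^{-v^2/2}$. Dividing gives Eq. (3). ∎

## V. Examples of 2D Ergodic Maps

### A. Example 1: Anosov maps

An absolutely continuous invariant measure of a $C^2$ Anosov map has a positive continuous density [21]. Theorem 1 and the Remark in Sec. III A thus show that *Lebesgue-typical trajectories of a $C^2$ Anosov map of the torus are Wignerian if and only if the map preserves area*. This covers the symplectic cat maps of Ref. [1].

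Measuring distances in the unit square, as in Ref. [1], rather than on the torus affects only $o(N)$ spacings. It changes none of the limits above.

### B. Example 2: Strange attractors

Suppose that $|\det Df|<1$ on the support of $\mu$, as for a dissipative Hénon map. (A planar map can be extended from a large disk to the sphere.) Then $\lambda_u<\lambda_s$, and
$$D\le1+\lambda_u/\lambda_s<2 .$$
No ergodic measure of positive entropy on such an attractor has Wignerian typical trajectories. Any Brody law must have $q\le\lambda_u/\lambda_s$. Neither conclusion requires the existence of an SRB measure.

### C. Example 3: The dissipative cat map

The dissipative example of Ref. [1] is
$$f_\varepsilon(q,p)=\Big(q+p+\frac{\varepsilon}{2\pi}\big[\sin2\pi(q+p)+\sin2\pi q\big],\ q+2p\Big)\bmod1 .$$
Its Jacobian is $1+\varepsilon g$, where $g=\cos2\pi(q+p)+2\cos2\pi q$.

For $|\varepsilon|<1/6$, the matrix $Df_\varepsilon$ has positive entries and column sums greater than 1. Its inverse has positive diagonal entries, negative off-diagonal entries, and absolute column sums at least $(2-3|\varepsilon|)/(1+3|\varepsilon|)>1$. The coordinate quadrants are thus invariant expanding cones, and the map is Anosov.

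The origin is a fixed point with Jacobian $1+3\varepsilon$. By Theorem 3, the NNSD converges to the point mass at zero whenever $0<|\varepsilon|<1/6$. This includes the value $\varepsilon=0.033$ reported as Wignerian in Ref. [1].

Theorem 4 accounts for that report. Since $\cos2\pi(q+p)=(\cos2\pi q)\circ A$, the function $g$ is cohomologous to $3\cos2\pi q$. The iterates of $\cos 2\pi q$ are orthogonal, so $\sigma_g^2=9/2$. The crossover parameter is
$$v^2=\frac{9\,\varepsilon^2\ln N}{16\lambda},\qquad\lambda=\ln\frac{3+\sqrt5}2 .$$
The law (3) has second moment $(4/\pi)e^{v^2}$. Substituting $\varepsilon=0.033$ and $N=10^5$ gives $v^2\approx0.007$, a departure from the Wigner value of less than one percent. Reaching $v^2=0.1$ would take $N\approx10^{68}$. These figures are evaluations of the limiting formula; no finite-$N$ error bound is claimed.

## VI. Discussion and Conclusion

For smooth 2D maps with positive entropy, a Wignerian NNSD characterizes normalized area. Positive entropy prevents trajectory points from avoiding one another, so the suppression of small spacings can be no stronger than the dimension of the measure allows. The linear repulsion in Eq. (1) requires dimension two, and its exact shape requires constant density. Of the three features regarded as irrelevant in Ref. [1], mixing and time-reversal symmetry are indeed irrelevant in this setting, while dissipation is not. Weak dissipation is hard to detect because it enters only through $\varepsilon^2\ln N$.

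These results concern exact trajectories of $C^2$ maps. They do not cover round-off effects or the piecewise linear example of Ref. [1]. Nor do they decide the hypothesis for the skew translation, which has zero entropy. In higher dimensions, Step 4 of Lemma 2 would need a new argument, because it uses the fact that unstable manifolds are curves.

## References

[1] J. Sakhr, *The Wigner distribution and 2D classical maps*, arXiv:1407.1949.

[2] R. Grobe, F. Haake, and H.-J. Sommers, Phys. Rev. Lett. **61**, 1899 (1988).

[3] J.-R. Chazottes and P. Collet, Ergodic Theory Dynam. Systems **33**, 49 (2013).

[4] F. Pène and B. Saussol, Ergodic Theory Dynam. Systems **36**, 2602 (2016).

[5] Z. Rudnick and A. Zaharescu, Forum Math. **14**, 691 (2002).

[6] S. Baker and M. Todd, *Pair correlation statistics for dynamical systems*, arXiv:2606.17880.

[7] J. Sakhr and J. M. Nieminen, Phys. Rev. E **73**, 036201 (2006).

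[8] C. D. Cutler and D. A. Dawson, Ann. Probab. **18**, 256 (1990).

[9] R. Leplaideur and B. Saussol, Stoch. Dyn. **12**, 1150019 (2012); arXiv:0912.3170.

[10] T. Downarowicz and Y. Lacroix, *The law of series*, Ergodic Theory Dynam. Systems **31**, 351 (2011).

[11] L. Barreira, Ya. Pesin, and J. Schmeling, Ann. of Math. **149**, 755 (1999).

[12] M. Hochman and P. Shmerkin, Ann. of Math. **175**, 1001 (2012).

[13] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).

[14] F. Ledrappier and J.-M. Strelcyn, Ergodic Theory Dynam. Systems **2**, 203 (1982).

[15] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 509 and 540 (1985).

[16] B. Saussol, Discrete Contin. Dyn. Syst. **15**, 259 (2006).

[17] H. Bruin, B. Saussol, S. Troubetzkoy, and S. Vaienti, Ergodic Theory Dynam. Systems **23**, 991 (2003).

[18] O. Sarig, J. Amer. Math. Soc. **26**, 341 (2013); *Bernoulli equilibrium states for surface diffeomorphisms*, J. Mod. Dyn. **5**, 593 (2011), Secs. 2, 3, and 5.2.

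[19] J. Aaronson and M. Denker, Stoch. Dyn. **1**, 193 (2001).

[20] H. C. P. Berbee, *Random Walks with Stationary Increments and Renewal Theory* (Mathematisch Centrum, Amsterdam, 1979).

[21] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (Springer, 1975).

[22] M. Denker and W. Philipp, Ergodic Theory Dynam. Systems **4**, 541 (1984).

[23] W. Parry and M. Pollicott, Astérisque **187–188** (1990).
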